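# A Hammersley–Clifford theorem for infinite measures on arbitrary graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Engelke, Ivanovs and Strokorb characterized the Markov property of exponent and Lévy measures by a density factorization when the graph is chordal. We extend the characterization to every finite graph and every family of charged coordinate faces. Positivity is assumed only within the charged faces of the non-complete prime components. In general the clique potentials must depend on which nearby coordinates vanish, and we determine this dependence exactly. We also decide when ordinary potentials suffice, obtain homogeneous potentials for homogeneous measures, and classify the possible families of charged faces.

## 1. Setting and previous results

Let $G$ be a graph on a finite set $V$. A *clique* is any complete subset, including $\emptyset$. The closed neighbourhood of $v$ is $N[v]$. A *separation* is a partition $(A,B,C)$ of $V$ with no edge between $A$ and $B$.

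Throughout, $\Lambda$ is a Borel measure on $\mathbb R^V\setminus\{0\}$ that is finite on sets bounded away from $0$. Its marginal on $\mathbb R^U\setminus\{0\}$ is $\Lambda_U$.

We use the conditional independence of [EIS]. For a partition $(A,B,C)$, write $A\perp B\mid C$ if $Y_A$ and $Y_B$ are conditionally independent given $Y_C$ under $\Lambda(\cdot\cap R)/\Lambda(R)$, for every product set $R=\prod_vR_v$ with $\Lambda(R)>0$ and $0\notin\overline R$. For other disjoint triples the definition is applied to $\Lambda_{A\cup B\cup C}$.

We call $\Lambda$ *$G$-Markov* if $A\perp B\mid C$ for every separation. This is the global Markov property [EIS, Remark 6.2]. The *pairwise* property requires only $u\perp w\mid V\setminus\{u,w\}$ for non-adjacent $u\ne w$.

The explosiveness condition of [EIS] is
$$\Lambda(y_v\neq0,\ y_U=0)\in\{0,\infty\}\qquad\text{for all }U\subset V,\ v\notin U.\tag{E1}$$
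It holds if $\Lambda$ is *$\alpha$-homogeneous*, meaning $\Lambda(s\,\cdot)=s^{-\alpha}\Lambda$ for all $s>0$, where $\alpha>0$. Under (E1), $\perp$ satisfies symmetry, decomposition, weak union and contraction [EIS, Theorem 5.3].

The *faces* are $E_D=\{y:\operatorname{supp}y=D\}$ for $\emptyset\neq D\subset V$. The *pattern* of $\Lambda$ is
$$\mathcal F=\{D:\Lambda(E_D)>0\},$$
and $E_{\mathcal F}$ is the union of these charged faces. If $\Lambda$ is $G$-Markov and satisfies (E1), every $D\in\mathcal F$ is connected in $G$ [EIS, Corollary 6.3].

Densities $\lambda$ are taken with respect to $\mu=\bigotimes_v\mu_v$, where each $\mu_v$ is $\sigma$-finite and charges both $\{0\}$ and $\mathbb R\setminus\{0\}$. We write $\mu^+$ for the choice $\mu_v=\delta_0+\mathrm{Leb}_{(0,\infty)}$, and in that case we consider only points of $[0,\infty)^V$. Let $\bar\lambda_U$ be the density of $\Lambda_U$, extended by $\bar\lambda_U(0)=1/\mu_U(\{0\})$ and $\bar\lambda_\emptyset=1$.

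The theorem we improve is the following.

**Theorem 0** [EIS, Theorem 6.4]. *Let $G$ be chordal, with maximal cliques $Q_1,\dots,Q_m$ and multiset of separators $\mathcal S$. Let $\mathcal Z(G)$ be the set of $y$ such that $y_a\ne0$, $y_b\neq0$ and $y_S=0$ for some $S\in\mathcal S$ separating $a$ from $b$. A measure with a density and (E1) is $G$-Markov if and only if*
$$\bar\lambda(y)\prod_{S\in\mathcal S}\bar\lambda_S(y_S)=\prod_{i}\bar\lambda_{Q_i}(y_{Q_i})\qquad\text{for a.e. }y\notin\mathcal Z(G).\tag{1}$$

Engelke and Hitz [EH] had proved the homogeneous case with one charged face. With one charged face and a positive density, the classical Hammersley–Clifford theorem applies to each restriction $\Lambda|_R$ on any graph; see [HES, BEV] for Hüsler–Reiss models. The papers [EIT, BR] identify $\perp$ with conditional independence for Lévy and Poisson processes. To my knowledge, no factorization theorem was known for non-chordal graphs with several charged faces.

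For probability measures on non-chordal graphs, some assumption on the support is necessary [Mo]. Known sufficient conditions include a safe symbol (see [CM]) and, for binary variables, a natural distributive lattice as support [KS].

## 2. Results

Call $\Lambda$ *facewise positive* if it has a density that is positive a.e. on $E_{\mathcal F}$. This places no restriction on $\mathcal F$. We then choose a Borel version with $0<\lambda<\infty$ on $E_{\mathcal F}$ and $\lambda=0$ elsewhere.

Given a partition $(A,B,C)$, call points $y,y'$ *matched* if $y_C=y'_C$ and their supports intersect. Their *exchange* is the pair
$$y^*=(y_A,y'_B,y_C),\qquad y^{**}=(y'_A,y_B,y_C).$$
This pair is again matched, and its exchange is $(y,y')$. We use the same terms for subsets of $V$, identified with their indicator vectors.

A family $\mathcal F$ is *closed* if, for every separation of $G$, the exchange of any two matched members lies in $\mathcal F$. For closed $\mathcal F$, define the following subspaces of $\mathbb R^{\mathcal F}$.

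* $M_\emptyset$ consists of the $f$ with $f(D)+f(D')=f(D^*)+f(D^{**})$ for all such exchanges.
* $M_v$ consists of the $f\in M_\emptyset$ such that $f(D)$ depends only on $D\cap N[v]$ and vanishes when $v\notin D$.
* $M_K=\bigcap_{v\in K}M_v$ for a nonempty clique $K$.

Each is the solution space of finitely many explicit linear equations. Note that $M_K\subset M_J$ for $J\subset K$.

### The factorization theorem

**Theorem 1.** *Let $G$ be any finite graph. A facewise positive measure $\Lambda$ is $G$-Markov if and only if its pattern $\mathcal F$ is closed and there are Borel maps $\varphi_K:(\mathbb R\setminus\{0\})^K\to M_K$, one for each clique $K$, such that*
$$\log\lambda(y)=\sum_{\text{cliques }K\subset D}\varphi_K(y_K)(D)\qquad\text{for a.e. }y\in E_D,\ D\in\mathcal F.\tag{2}$$

Theorem 1 does not require (E1). Under (E1), positivity can be confined to the non-chordal parts of the graph.

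**Theorem 2.** *Assume (E1). Let $G^+\supset G$ be a chordal graph on $V$ whose separators are complete in $G$, and let $Q_1,\dots,Q_m$ be its maximal cliques.*

*(a) $\Lambda$ is $G$-Markov if and only if it is $G^+$-Markov and each $\Lambda_{Q_i}$ is $G[Q_i]$-Markov. No density is needed.*

*(b) Suppose $\Lambda$ has a density, and $\Lambda_{Q_i}$ is facewise positive whenever $G[Q_i]$ is not complete. Then $\Lambda$ is $G$-Markov if and only if (1) holds for $G^+$ and each such $\Lambda_{Q_i}$ has a closed pattern and a representation (2) on $G[Q_i]$.*

One can always take the $Q_i$ to be the vertex sets of the maximal prime subgraphs of $G$ [Le]. For chordal $G=G^+$ the positivity assumption is empty, and (b) is Theorem 0, which we use in the proof.

### Homogeneous measures

**Theorem 3.** *Let $\mu=\mu^+$, and let $\lambda$ be positive and continuous on each charged face. Then $\Lambda$ is $\alpha$-homogeneous and $G$-Markov if and only if $\mathcal F$ is closed and, for $y\in E_D$ with $D\in\mathcal F$,*
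$$\log\lambda(y)=c(D)-\sum_{v\in D}\bigl(1+\alpha\kappa_v(D)\bigr)\log y_v+\sum_{\substack{\text{cliques }K\subset D\\|K|\ge2}}\varphi_K(y_K)(D).\tag{3}$$
*Here $c\in M_\emptyset$, $\kappa_v\in M_v$, $\sum_v\kappa_v\equiv1$, and each $\varphi_K:(0,\infty)^K\to M_K$ is continuous with $\varphi_K(sy_K)=\varphi_K(y_K)$ for all $s>0$.*

In particular, for $\mathcal F=\{V\}$ the density is a product of homogeneous clique functions, on any graph.

### Which faces can be charged

**Theorem 4.** *Let $\mathcal F$ be a nonempty family of nonempty subsets of $V$, and let $\mu=\mu^+$.*

*(a) $\mathcal F$ is the pattern of a facewise positive $G$-Markov measure with (E1) if and only if it is closed and its members are connected. The measure can be taken to be a Lévy measure.*

*(b) The measure can be taken $\alpha$-homogeneous if and only if, in addition, the constant function $1$ lies in $\sum_vM_v$.*

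*(c) On a graph with eight vertices there is a family that satisfies the condition in (a) but not the one in (b).*

### Ordinary potentials

Say that $\Lambda$ *factorizes* if $\lambda(y)=\prod_K\psi_K(y_K)$ a.e. on $E_{\mathcal F}$, where the product is over cliques and $\psi_K:\mathbb R^K\to(0,\infty)$ is Borel. This is a condition on the charged faces only.

Put $e_L(D)=\mathbf 1\{L\subset D\}$. If $L$ is a clique, it lies in $A\cup C$ or in $B\cup C$ for every separation. Hence, for all matched sets,
$$e_L(D)+e_L(D')=e_L(D^*)+e_L(D^{**}).\tag{4}$$
It follows that
$$P_K:=\operatorname{span}\{e_L: L\supset K\text{ a clique}\}\subset M_K.$$

An *$L$-cube* is a family $\{X\cup J:J\subset L\}$ with $X\cap L=\emptyset$. A family $\mathcal H$ *shatters* $L$ if $\{D\cap L:D\in\mathcal H\}=2^L$. It is *ample* if it contains an $L$-cube for every shattered $L$. It is *isometric* if any two members are joined inside $\mathcal H$ by one-element changes that use each element at most once.

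Ample families are isometric, and their intersections with subcubes are ample [La, BCDK]. Examples include up-sets, down-sets, antimatroids and convex geometries. They thus include the binary safe-symbol supports and the lattices of [KS]. Write $\mathcal F_K=\{D\in\mathcal F:K\subset D\}$.

**Theorem 5.**

*(a) Let $\mathcal F$ be closed with connected members. If $M_K=P_K$ for every clique $K$, then every facewise positive $G$-Markov measure with pattern $\mathcal F$ factorizes. Otherwise some such measure, satisfying (E1), does not.*

*(b) The equalities in (a) hold if $\mathcal F$ or $\mathcal F\cup\{\emptyset\}$ is ample.*

*(c) If $\Lambda$ is facewise positive and every $\mathcal F_{\{v\}}$ is isometric, then $\perp$ satisfies the intersection axiom, and the pairwise Markov property implies the global one.*

**Corollary.** *Let $\Lambda$ be facewise positive with (E1), and let $\mathcal F$ or $\mathcal F\cup\{\emptyset\}$ be ample. On every graph $G$ the following are equivalent: $\Lambda$ is pairwise Markov; $\Lambda$ is $G$-Markov; $\mathcal F$ is closed and $\Lambda$ factorizes.*

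Part (c) supplies the link between different charged faces that is asked for in [EIS, Appendix E].

### Sharpness

The last result shows that the face dependence in (2) is needed on every non-chordal graph.

**Theorem 6.** *Consider facewise positive $G$-Markov measures with (E1) and $\mu=\mu^+$. The following are equivalent:*

1. *$G$ is chordal.*
2. *Every such measure factorizes.*
3. *Some such measure charges $E_D$ for every nonempty connected $D$.*

*On a cycle of length $d\geq4$, the largest possible number of charged faces is exactly $d(d+1)/2$. All these assertions also hold within the class of $\alpha$-homogeneous measures.*

The bound for cycles in [EIS, Section 8.3], which does not assume positivity, is $d(d-1)+1$.

## 3. Proof of Theorem 1

**Lemma 7.** *Let $\Lambda$ have a finite density $\lambda$, and let $(A,B,C)$ be a partition. Consider the identity*
$$\lambda(y)\lambda(y')=\lambda(y^*)\lambda(y^{**}).\tag{5}$$
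*The following are equivalent:*

*(i) $A\perp B\mid C$.*

*(ii) There is a $\mu$-null set $W$ such that (5) holds for every matched pair with $y,y',y^*,y^{**}\notin W$.*

*(iii) Identity (5) holds for almost every matched pair, with respect to $\mu_A^{\otimes2}\otimes\mu_B^{\otimes2}\otimes\mu_C$.*

*Proof.* Assume (i), and let $R=\{|y_v|\ge1/n\}$. Outside a null set, $\lambda\mathbf 1_R=g(y_{A\cup C})k(y_{B\cup C})$ for some finite functions $g,k$. This also holds when $\Lambda(R)=0$. Let $W$ be the union of these null sets over $v$ and $n$. Every matched pair lies, together with its exchange, in one such $R$. This gives (ii), and Fubini's theorem gives (ii)$\Rightarrow$(iii).

Assume (iii), and let $R$ be a product set as in the definition of $\perp$. Some $R_v$ omits $0$, so any two points of $R$ that agree on $C$ are matched. Also, $y,y'\in R$ if and only if $y^*,y^{**}\in R$. Hence $p=\lambda\mathbf 1_R/\Lambda(R)$ satisfies (5) for almost all pairs that agree on $C$. Integrating over $y'_A$ and $y'_B$ gives $p\,p_C=p_{A\cup C}\,p_{B\cup C}$ a.e., which is (i). ∎

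**Sufficiency.** Let $W$ be the null set where (2) fails. Take a separation and a matched pair whose four points avoid $W$. Since $\mathcal F$ is closed, either both sides of (5) vanish or all four points lie in $E_{\mathcal F}$.

In the second case put $\Phi_K(y)=\varphi_K(y_K)(\operatorname{supp}y)$, read as $0$ if $K\not\subset\operatorname{supp}y$. It suffices to show that
$$\Phi_K(y)+\Phi_K(y')=\Phi_K(y^*)+\Phi_K(y^{**}).$$
If $K\subset C$, the four points agree on $K$, and the identity follows from $M_K\subset M_\emptyset$. If $K$ contains some $v\in A$, then $K\subset N[v]\subset A\cup C$. As $M_K\subset M_v$, the function $\Phi_K$ depends only on $y_{A\cup C}$, and the identity follows. The case $K\cap B\ne\emptyset$ is symmetric. By Lemma 7, $\Lambda$ is $G$-Markov.

The same argument shows that *a factorizing measure with closed pattern is $G$-Markov*, because each $\psi_K$ depends only on $y_{A\cup C}$ or only on $y_{B\cup C}$.

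**Necessity.** We use Möbius inversion, as in the classical proof [Gr], with one reference point for all faces.

Let $X=(\mathbb R\setminus\{0\})^V$. For $x,a\in X$ and $J\subset D$, let $z(D,J)$ equal $x$ on $J$, $a$ on $D\setminus J$, and $0$ outside $D$. For a function $h$ on $E_{\mathcal F}$ and $K\subset V$, define $\delta_Kh(x,a)\in\mathbb R^{\mathcal F}$ by
$$\delta_Kh(x,a)(D)=\sum_{J\subset K}(-1)^{|K\setminus J|}\,h(z(D,J))\qquad\text{if }K\subset D,\tag{6}$$
and by $0$ otherwise.

Let $W$ be the union, over all separations, of the null sets in Lemma 7(ii). Call $(x,a)$ *good* if no $z(D,J)$ with $D\ne\emptyset$ lies in $W$. Since every $\mu_v$ charges $0$, almost every $(x,a)\in X^2$ is good. Fix a good pair, and put $h=\log\lambda$ and $f_K=\delta_Kh(x,a)$.

*Step 1: $\mathcal F$ is closed.* If $D,D'\in\mathcal F$ are matched, so are $z(D,\emptyset)$ and $z(D',\emptyset)$. By (5), $\lambda$ is positive at $z(D^*,\emptyset)$ and $z(D^{**},\emptyset)$. Hence $D^*,D^{**}\in\mathcal F$.

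*Step 2: $f_K=0$ unless $K$ is a clique.* Let $u,w\in K$ be non-adjacent, and let $K\subset D$. For $J\subset K\setminus\{u,w\}$, the separation $(\{u\},\{w\},V\setminus\{u,w\})$ gives
$$h(z(D,J))+h(z(D,J\cup\{u,w\}))=h(z(D,J\cup\{u\}))+h(z(D,J\cup\{w\})).$$
So the terms of (6) cancel in groups of four.

*Step 3: if $K$ is a clique and $v\in K$, then $f_K(D)$ depends only on $D\cap N[v]$.* Let $D,D'\in\mathcal F$ agree on $N[v]$. Both contain $K$ or neither does, and only the first case needs proof. For $J\subset K\setminus\{v\}$, the points $z(D,J\cup\{v\})$ and $z(D',J)$ are matched for the separation $(\{v\},\,V\setminus N[v],\,N[v]\setminus\{v\})$. Thus
$$h(z(D,J\cup\{v\}))-h(z(D,J))=h(z(D',J\cup\{v\}))-h(z(D',J)).$$
Summing with signs gives $f_K(D)=f_K(D')$.

*Step 4: $f_K\in M_\emptyset$ for every clique $K$.* Let $D,D'\in\mathcal F$ be matched for a separation $(A,B,C)$. If $K$ meets $A$ or $B$, Step 3 shows that $f_K$ depends only on the trace on $A\cup C$, or only on the trace on $B\cup C$. This gives the required identity. If $K\subset C$, then all four of $D,D',D^*,D^{**}$ contain $K$ or none does. In the first case, apply (5) to $z(D,J)$ and $z(D',J)$ for each $J\subset K$, take logarithms, and sum with signs.

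Thus $f_K\in M_K$ for every clique $K$. By Fubini's theorem we can fix $a$ so that $(x,a)$ is good for a.e. $x$. The vector $\delta_Kh(x,a)$ depends on $x$ only through $x_K$. Let $\varphi_K(x_K)$ be this vector when it lies in $M_K$, and $0$ otherwise. Möbius inversion gives
$$h(z(D,D))=\sum_{K\subset D}\delta_Kh(x,a)(D).$$
For good $(x,a)$ this is (2) at $y=(x_D,0)$. ∎

If $\mu=\mu^+$ and $\lambda$ is positive and continuous on each charged face, then (6) is continuous in $x$. In that case the potentials are continuous and (2) holds everywhere.

## 4. Proof of Theorem 2

Suppose $V=P\cup Q$, the set $S=P\cap Q$ is a clique, and no edge joins $P\setminus S$ to $Q\setminus S$. We claim that $\Lambda$ is $G$-Markov if and only if
$$P\setminus S\perp Q\setminus S\mid S,\qquad\Lambda_P\text{ is }G[P]\text{-Markov},\qquad\Lambda_Q\text{ is }G[Q]\text{-Markov}.\tag{7}$$

Let $\Lambda$ be $G$-Markov. The first statement is immediate. Let $(A,B,C)$ be a separation of $G[P]$. Since $S$ is a clique, we may assume $S\cap B=\emptyset$. Then $(A\cup(Q\setminus S),B,C)$ is a separation of $G$, and decomposition gives $A\perp B\mid C$. The same argument applies to $Q$.

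Conversely, assume (7), and let $(A,B,C)$ be a separation of $G$, again with $S\cap B=\emptyset$. Put $B_1=B\cap P$ and $B_2=B\cap Q$. The Markov property on $P$ and weak union give, respectively,
$$B_1\perp A\cap P\mid C\cap P,\qquad B_1\perp Q\setminus S\mid P\setminus B_1.$$
Contraction followed by weak union gives $B_1\perp A\cup B_2\mid C$. Symmetrically, $B_2\perp A\cup B_1\mid C$. Hence $A\perp B_1\mid C$ and $A\perp B_2\mid B_1\cup C$. Contraction gives $A\perp B\mid C$, which proves the claim.

Order the $Q_i$ with the running intersection property. Apply the claim to both $G$ and $G^+$, with $P=Q_1\cup\dots\cup Q_{m-1}$ and $Q=Q_m$. Marginals inherit (E1), so (a) follows by induction on $m$. Part (b) follows from (a), Theorem 0 and Theorem 1. ∎

## 5. Proof of Theorem 3

Homogeneity means $\lambda(sy)=s^{-\alpha-|D|}\lambda(y)$ on $E_D$. Formula (3) has this property. It is also of the form (2), because $e_{\{v\}}\in M_v$. This proves sufficiency.

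For necessity, define $H:\mathbb R^V\to\mathbb R^{\mathcal F}$ by
$$H(t)(D)=\log\lambda(e^{t_D},0)+\sum_{v\in D}t_v.$$
By Theorem 1, $\mathcal F$ is closed and $H(t)=\sum_K\phi_K(t_K)$ with continuous $\phi_K:\mathbb R^K\to M_K$. Let $(T_sg)(t)=g(t+s\mathbf 1)$. Homogeneity says that
$$T_sH-H\equiv-\alpha s.\tag{8}$$

For a function $g$ of $t$ and $K\ne\emptyset$, let
$$\Delta_Kg(t)=\sum_{J\subset K}(-1)^{|K\setminus J|}g(t_J,0).$$
This vanishes if $g$ does not depend on some coordinate in $K$. Conversely, if $g:\mathbb R^K\to M_K$ is continuous and $\Delta_Kg=0$, then $g$ is a sum of continuous $M_K$-valued functions of $t_{K\setminus\{v\}}$, $v\in K$. Call such a sum *lower order*.

We make the potentials with $|K|\ge2$ translation invariant, in order of decreasing $|K|$. Suppose this has been done for all cliques larger than $K$. Applying $\Delta_K$ to (8) gives
$$\Delta_K(T_s\phi_K-\phi_K)=0\qquad\text{for all }s.\tag{9}$$
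In particular, $T_1\phi_K-\phi_K=\sum_{v\in K}u_v(t_{K\setminus\{v\}})$ is lower order.

Fix a continuous function $\rho$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. For each $v\in K$ choose $w\in K\setminus\{v\}$, and put
$$u_v^+=\rho(t_w)u_v,\qquad u_v^-=u_v-u_v^+,\qquad g_v=\sum_{n\ge1}T_{-n}u_v^+-\sum_{n\ge0}T_nu_v^-.$$
Both sums are locally finite. So $g_v$ is a continuous $M_K$-valued function of $t_{K\setminus\{v\}}$, and telescoping gives $T_1g_v-g_v=u_v$.

Therefore $\phi'=\phi_K-\sum_vg_v$ is $T_1$-invariant, and
$$\tilde\phi=\int_0^1T_s\phi'\,ds$$
is invariant under every $T_s$. By (9), $\Delta_K\tilde\phi=\Delta_K\phi_K$, so $\phi_K-\tilde\phi$ is lower order. Since $M_K\subset M_{K\setminus\{v\}}$, this difference can be absorbed into the potentials $\phi_{K\setminus\{v\}}$. We replace $\phi_K$ by $\tilde\phi$ and continue.

At the end, (9) holds for $K=\{v\}$. It says that $\phi_v(t+s)-\phi_v(t)$ does not depend on $t$. By continuity, $\phi_v(t)=\phi_v(0)-\alpha\kappa_vt$ for some $\kappa_v\in M_v$. Now (8) gives $\sum_v\kappa_v\equiv1$. Taking $c=\phi_\emptyset+\sum_v\phi_v(0)$ and $\varphi_K(y_K)=\phi_K(\log y_K)$ gives (3). ∎

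## 6. Proof of Theorem 4

**(a)** Necessity follows from Theorem 1 and the connectedness of charged faces. For sufficiency, define on $E_D$, $D\in\mathcal F$,
$$\lambda_0(y)=\prod_{v\in D}\frac{e^{-y_v}}{y_v}\prod_{\text{edges }uw\subset D}\exp\bigl(-\log^2(y_u/y_w)\bigr),\tag{10}$$
and put $\lambda_0=0$ elsewhere. In the coordinates $t=\log y$, the density on this face is
$$\exp\Bigl(-\sum_{v\in D}e^{t_v}-\sum_{\text{edges }uw\subset D}(t_u-t_w)^2\Bigr).$$

Fix $v\in D$. Keep only the term $e^{t_v}$ and the edges of a spanning tree of $G[D]$. Integrating along the tree bounds the marginal density of $y_v$ by a constant times $e^{-y_v}/y_v$. So $\lambda_0\mu^+$ is finite away from $0$ and is a Lévy measure.

On the region where $t_v\le0$ and $|t_u-t_v|\le1$ for all $u\in D$, the density is bounded below by a positive constant. This region has infinite volume. Every face therefore has mass $0$ or $\infty$, which implies (E1). The measure factorizes and its pattern is closed, so it is $G$-Markov.

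**(b)** Let $\Lambda$ be $\alpha$-homogeneous. For a.e. $x\in(0,\infty)^V$ we can compare (2) at $(x_D,0)$ and at $(2x_D,0)$, simultaneously for all $D\in\mathcal F$. This gives the identity in $\mathbb R^{\mathcal F}$
$$-(\log2)\Bigl(\alpha+\sum_ve_{\{v\}}\Bigr)=\sum_{K\neq\emptyset}\bigl(\varphi_K(2x_K)-\varphi_K(x_K)\bigr).$$
The right side and each $e_{\{v\}}$ lie in $\sum_vM_v$. Hence so does $1$.

Conversely, let $1=\sum_v\kappa_v$ with $\kappa_v\in M_v$. For each edge $uw$ choose $\theta_{uw}\in M_{\{u,w\}}$ that is positive on $\mathcal F_{\{u,w\}}$, for instance $e_{\{u,w\}}$. On $E_D$, $D\in\mathcal F$, put
$$\log\lambda(y)=-\sum_{v\in D}\bigl(1+\alpha\kappa_v(D)\bigr)\log y_v-\sum_{\text{edges }uw\subset D}\theta_{uw}(D)\log^2(y_u/y_w).\tag{11}$$
Fix $v\in D$. In logarithmic coordinates the density is $e^{-\alpha t_v}$ times a Gaussian function of $(t_u-t_v)_{u\in D\setminus\{v\}}$. This function is integrable because $D$ is connected. The marginal density of $y_v$ is thus a finite multiple of $y_v^{-1-\alpha}$, so the measure is finite away from $0$. It is $\alpha$-homogeneous and $G$-Markov by Theorem 3.

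**(c)** We use the following observation. If $D,D'$ are matched for a separation and $D\triangle D'$ is connected, then $D\triangle D'$ lies in $A$ or in $B$. The exchange is then trivial: $\{D^*,D^{**}\}=\{D,D'\}$.

Let $G$ be the cycle $1,2,\dots,6$ together with vertices $7,8$ and edges $17,27,48,58,78$. Let $\mathcal F$ consist of the connected sets
$$D_1=123468,\quad D_2=134567,\quad D_3=123456,\quad D_4=167,\quad D_5=348.$$
The sets $D_4$ and $D_5$ are disjoint. The other nine pairs, in lexicographic order, have symmetric differences
$$2578,\quad 58,\quad 23478,\quad 126,\quad 27,\quad 345,\quad 15678,\quad 23457,\quad 12568.$$
All of these are connected, so $\mathcal F$ is closed.

For each $v$, the members containing $v$ split into pairs with equal trace on $N[v]$:

| $v$ | $N[v]$ | pairs |
|---|---|---|
| 1 | 1267 | $(D_1,D_3),\ (D_2,D_4)$ |
| 2 | 1237 | $(D_1,D_3)$ |
| 3 | 234 | $(D_1,D_3),\ (D_2,D_5)$ |
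| 4 | 3458 | $(D_1,D_5),\ (D_2,D_3)$ |
| 5 | 4568 | $(D_2,D_3)$ |
| 6 | 156 | $(D_1,D_4),\ (D_2,D_3)$ |
| 7 | 1278 | $(D_2,D_4)$ |
| 8 | 4578 | $(D_1,D_5)$ |

So the functional $f\mapsto f(D_1)+f(D_2)-f(D_3)-f(D_4)-f(D_5)$ vanishes on every $M_v$. Its value at $f\equiv1$ is $-1$. ∎

## 7. Proof of Theorem 5

Comparing Markov and Gibbs structures on a fixed support as linear spaces is in the spirit of [CM].

**(a)** Suppose $M_K=P_K$ for all $K$. In (2), write
$$\varphi_K(y_K)=\sum_{\text{cliques }L\supset K}c_{K,L}(y_K)\,e_L$$
with Borel coefficients. The term $c_{K,L}(y_K)\,e_L(\operatorname{supp}y)$, read as $0$ when $L\not\subset\operatorname{supp}y$, is a function of $y_L$. Hence $\Lambda$ factorizes.

For the converse we first show that, for every clique $K$,
$$\Lambda\text{ factorizes}\quad\Longrightarrow\quad\delta_K(\log\lambda)(x,a)\in P_K\ \text{ for a.e. }(x,a).\tag{12}$$
Apply (6) to a term $\log\psi_L(y_L)$. The result is zero unless $K\subset L$. If $K\subset L$, it is a function of $D\cap L$ that vanishes unless $K\subset D$. Such a function is a linear combination of the $e_{L'}$ with $K\subset L'\subset L$. This proves (12).

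Now let $f\in M_K\setminus P_K$. On $E_{\mathcal F}$ put
$$g(y)=f(\operatorname{supp}y)\prod_{v\in K}\mathbf 1\{y_v>1\},\qquad\lambda=e^g\lambda_0,$$
with $\lambda_0$ from (10). Since $g$ is bounded, this measure is finite away from $0$ and satisfies (E1). It is $G$-Markov by Theorem 1. For $x\in(1,\infty)^V$ and $a\in(0,1)^V$ we have $\delta_Kg(x,a)=f$. As $\lambda_0$ factorizes, $\delta_K(\log\lambda)(x,a)\in f+P_K$ for almost all such pairs. By (12), $\lambda$ does not factorize.

**(b)** The following lemma uses the polynomial proof of the Sauer–Shelah lemma [Sm].

**Lemma 8.** *Let $\mathcal H$ be ample, let $\mathcal K\subset2^V$ be closed under taking subsets, and let $f:\mathcal H\to\mathbb R$. Suppose that*
$$\sum_{J\subset L}(-1)^{|L\setminus J|}f(X\cup J)=0\tag{13}$$
*for every $L\notin\mathcal K$ and every $L$-cube $\{X\cup J:J\subset L\}\subset\mathcal H$. Then $f\in\operatorname{span}\{e_L:L\in\mathcal K\}$.*

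*Proof.* If $L$ is not shattered, some trace $J\subset L$ is missing. Then
$$\prod_{u\in J}e_{\{u\}}\prod_{u\in L\setminus J}(1-e_{\{u\}})=0\quad\text{on }\mathcal H.$$
This expresses $e_L$ through the $e_{L'}$ with $L'\subsetneq L$. By induction we can write $f=\sum_Lc_Le_L$ using only shattered sets.

Suppose $c_L\ne0$ for some $L\notin\mathcal K$, and take a maximal such $L$. Proper supersets of $L$ are also outside $\mathcal K$, so their coefficients vanish. By ampleness, $\mathcal H$ contains an $L$-cube. On this cube the sum in (13) equals $c_L$, a contradiction. ∎

Let $f\in M_K$. Apply the lemma with $\mathcal H=\mathcal F_K$ and $\mathcal K=\{L:K\cup L\text{ is a clique}\}$. The family $\mathcal F_K$ is ample, except possibly when $K=\emptyset$ and only $\mathcal F\cup\{\emptyset\}$ is ample. In that case use $\mathcal H=\mathcal F\cup\{\emptyset\}$ and set $f(\emptyset)=0$.

Consider an $L$-cube in $\mathcal H$ with $L\notin\mathcal K$. Then $L\cap K=\emptyset$, and one of two cases occurs.

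* Some $w\in L$ is not adjacent to some $v\in K$. Since $f\in M_v$, it is constant along the edges of the cube in direction $w$. So (13) holds.
* Two vertices $u,w\in L$ are not adjacent. The cube splits into squares $Y,\ Y\cup\{u\},\ Y\cup\{w\},\ Y\cup\{u,w\}$. Here $Y\neq\emptyset$, because $\{u,w\}$ is disconnected and so is not in $\mathcal F$. Thus $Y$ and $Y\cup\{u,w\}$ are matched for $(\{u\},\{w\},V\setminus\{u,w\})$. Since $f\in M_\emptyset$, each square contributes $0$ to (13).

Hence $f=\sum_{L\in\mathcal K}c_Le_L$ on $\mathcal F_K$. Since $f$ vanishes outside $\mathcal F_K$, we get $f=\sum_{L\in\mathcal K}c_Le_{K\cup L}\in P_K$.

**(c)** We adapt the connectedness argument known for probability measures [Pe]. Assume
$$A\perp B\mid C\cup S\qquad\text{and}\qquad A\perp C\mid B\cup S.$$
We must show that $A\perp B\cup C\mid S$. A marginal $\Lambda_U$ is facewise positive with pattern $\{D\cap U:D\in\mathcal F\}\setminus\{\emptyset\}$, and projections of isometric families are isometric. So we may assume that $A,B,C,S$ partition $V$.

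Let $y,y'$ be matched for $(A,B\cup C,S)$, with $y_v\ne0$ and $y'_v\ne0$. Call $z$ a *mixture* if $z_u\in\{y_u,y'_u\}$ for all $u$. Every mixture has $z_v\ne0$. For almost every matched pair, no mixture lies in the null sets that Lemma 7(ii) gives for the two hypotheses. We verify (5) for such pairs.

If both sides of (5) vanish, there is nothing to prove. Otherwise, by symmetry, we may assume $y,y'\in E_{\mathcal F}$. There is then a path of mixtures $y=z^0,\dots,z^n=y'$ in $E_{\mathcal F}$ that changes one coordinate at a time. To obtain it, first change the values on the common support, and then follow a shortest path in $\mathcal F_{\{v\}}$.

Arrange the values of $\lambda$ at the mixtures in a matrix, with rows indexed by $z_A$ and columns by $z_{B\cup C}$. By the hypotheses, two columns whose indices differ in at most one coordinate are linearly dependent. The column of each $z^i$ is nonzero. So the columns of $y$ and $y'$ are proportional, which is (5). Lemma 7 now gives the intersection axiom.

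Finally, assume the pairwise property, and induct on $|A|+|B|$ over separations $(A,B,C)$. If, say, $|B|\geq2$, split $B$ into nonempty parts $B_1,B_2$. By induction, $A\perp B_1\mid B_2\cup C$ and $A\perp B_2\mid B_1\cup C$. Intersection gives $A\perp B\mid C$. ∎

**Proof of the Corollary.** Each $\mathcal F_{\{v\}}$ is ample, hence isometric, so (c) shows that the two Markov properties agree. A $G$-Markov measure has a closed pattern with connected members, so it factorizes by (a) and (b). The converse was shown in Section 3. ∎

## 8. Proof of Theorem 6

**Chordal graphs.** Let $G$ be chordal and let $\Lambda$ be a measure as in the theorem. Almost every point of $E_{\mathcal F}$ lies outside $\mathcal Z(G)$, and all factors in (1) are positive and finite there. So Theorem 0 gives statement 2.

For statement 3, let $\mathcal F$ consist of all nonempty connected sets, and put
$$\chi=\sum_{\text{cliques }K\neq\emptyset}(-1)^{|K|-1}e_K.$$
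For every $D\subset V$, $\chi(D)$ is the number of components of $G[D]$. Indeed, deleting a simplicial vertex of $G[D]$ lowers both numbers by $1$ if the vertex is isolated, and changes neither otherwise.

For matched $D,D'\in\mathcal F$, identity (4) gives $\chi(D^*)+\chi(D^{**})=2$. Both sets are nonempty, so both are connected. Thus $\mathcal F$ is closed. On $\mathcal F$ we have $1=\chi\in\sum_vM_v$. By Theorem 4(b), statement 3 holds with an $\alpha$-homogeneous measure.

**Non-chordal graphs.** Let $O=\{1,\dots,n\}$, $n\geq4$, be an induced cycle. Take non-adjacent $a,b\in O$, and let $D,D'$ be the two arcs of $O$ with endpoints $a,b$. Let $A,B$ be their interiors and $C=V\setminus(A\cup B)$. This is a separation, and the exchange of $D,D'$ consists of $O$ and the disconnected set $\{a,b\}$. Therefore
$$\text{at most one of the two arcs between }a\text{ and }b\text{ is charged.}\tag{14}$$
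So statement 3 fails.

Next let $\mathcal F=\{\{1,2\},O\}$. The symmetric difference of its two members is connected, so $\mathcal F$ is closed and $M_\emptyset=\mathbb R^{\mathcal F}$. The members have different traces on $N[1]$ and on $N[2]$. Hence $M_1=M_2=M_{\{1,2\}}=\mathbb R^{\mathcal F}$. Since $O$ contains no triangle, $P_{\{1,2\}}$ consists of the constant functions.

Use (11) with $\kappa_1\equiv1$, all other $\kappa_v=0$, $\theta_{12}(\{1,2\})=1$ and $\theta_{12}(O)=2$. This gives an $\alpha$-homogeneous $G$-Markov measure with
$$\delta_{\{1,2\}}(\log\lambda)(x,a)=2\log(x_1/a_1)\log(x_2/a_2)\,\theta_{12}.$$
This vector is outside $P_{\{1,2\}}$ for a.e. $(x,a)$. By (12), statement 2 fails.

**Cycles.** Let $G$ be the cycle of length $d\ge4$. Its nonempty connected sets are the $d$ singletons, the $d$ edges, $V$, and two arcs for each of the $d(d-3)/2$ non-adjacent pairs.

Suppose all $d$ edges are charged. Let $I$ be an arc with $3\le|I|\le d-1$ and endpoints $a,b$. The arcs $I\setminus\{a\}$ and $I\setminus\{b\}$ are matched for the separation $(\{a\},\{b\},V\setminus\{a,b\})$, and $I$ belongs to their exchange. By induction on $|I|$, every such arc is charged, contradicting (14).

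So at most $d-1$ edges are charged, and (14) gives
$$|\mathcal F|\le d+(d-1)+1+\frac{d(d-3)}2=\frac{d(d+1)}2.$$
A spanning path of $G$ is chordal and has $d(d+1)/2$ nonempty connected sets. By the first part of the proof, some $\alpha$-homogeneous measure is Markov on this path and charges all of them. Every separation of $G$ is a separation of the path, so this measure is $G$-Markov and attains the bound. ∎

## References

[BCDK] H.-J. Bandelt, V. Chepoi, A. Dress and J. Koolen, Combinatorics of lopsided sets, *European J. Combin.* 27 (2006), 669–689.

[BEV] F. Brück, S. Engelke and S. Volgushev, Graph structure learning for stable processes, arXiv:2601.06264.

[BR] S. Bai and V. Routh, Conditional independence under infinite measures and Poisson point processes, arXiv:2604.01399.

[CM] N. Chandgotia and T. Meyerovitch, Markov random fields, Markov cocycles and the 3-colored chessboard, arXiv:1305.0808.

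[EH] S. Engelke and A. S. Hitz, Graphical models for extremes, *J. R. Stat. Soc. B* 82 (2020), 871–932.

[EIS] S. Engelke, J. Ivanovs and K. Strokorb, Graphical models for infinite measures with applications to extremes, *Ann. Appl. Probab.* 35 (2025), 3490–3542; arXiv:2211.15769.

[EIT] S. Engelke, J. Ivanovs and J. D. Thøstesen, Lévy graphical models, arXiv:2410.19952.

[Gr] G. R. Grimmett, A theorem about random fields, *Bull. London Math. Soc.* 5 (1973), 81–84.

[HES] M. Hentschel, S. Engelke and J. Segers, Statistical inference for Hüsler–Reiss graphical models through matrix completions, *J. Amer. Statist. Assoc.* 120 (2025).

[KS] T. Kahle and S. Sullivant, Lattice supported distributions and graphical models, arXiv:2411.03139.

[La] J. Lawrence, Lopsided sets and orthant-intersection by convex sets, *Pacific J. Math.* 104 (1983), 155–173.

[Le] H.-G. Leimer, Optimal decomposition by clique separators, *Discrete Math.* 113 (1993), 99–123.

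[Mo] J. Moussouris, Gibbs and Markov random systems with constraints, *J. Stat. Phys.* 10 (1974), 11–33.

[Pe] J. Peters, On the intersection property of conditional independence and its application to causal discovery, *J. Causal Inference* 3 (2015), 97–108.

[Sm] R. Smolensky, Well-known bound for the VC-dimension made easy, *Comput. Complexity* 6 (1997), 299–300.
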